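\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mats}{\operatorname{S}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\calE{\mathcal{E}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\eps{\varepsilon}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
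\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{ex}[Rem]{Example}

\title{Range-compatible homomorphisms on arbitrary spaces of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calS$ be a linear space of operators from $U$ to $V$, two finite-dimensional vector spaces over a field $\K$.
A group homomorphism from $\calS$ to $V$ is range-compatible if it sends each operator to a vector of its range.
The known classifications of these maps require $\calS$ to have small codimension in a classical matrix space.

We determine their structure with no assumption on $\calS$.
If $\K$ is a large field of characteristic $0$, such as $\R$, $\C$ or $\Q_p$, every range-compatible homomorphism is the sum of
a differential operator and of a map whose range-compatibility follows from finitely many inclusions between subspaces.
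If $\calS$ is defined over the algebraic numbers, we describe these operators explicitly and give optimal bounds for their order.
Over large fields of positive characteristic and over finite fields, we prove analogous theorems in which bounded Frobenius twists replace derivations.
Over any infinite field, we classify the range-compatible homomorphisms on the spaces of rectangular, symmetric or alternating matrices
whose degeneracy locus has codimension at least $2$.
\end{abstract}

\section{Introduction}

\subsection{Notation}

We fix a field $\K$ and denote by $p$ its characteristic exponent, so that $p=1$ in characteristic $0$.
The letters $q$ and $q'$ always stand for powers of $p$, the value $1$ being allowed.
We also fix finite-dimensional vector spaces $U$ and $V$ over $\K$.
We write $\calL(U,V)$ for the space of linear maps, $\Hom(U,V)$ for the group of additive maps, called homomorphisms,
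and $V^\star$ for the dual space of $V$. The orthogonal in $V$ of a subspace $\Phi$ of $V^\star$ is ${}^o\Phi$, and $V/{}^o\Phi$ is identified with $\Phi^\star$.
The spaces of symmetric and alternating $n$ by $n$ matrices are $\Mats_n(\K)$ and $\Mata_n(\K)$.
If $M$ is a matrix and $\alpha : \K \to \K$ is a map, $M^\alpha$ is obtained by applying $\alpha$ to each entry.
The greatest rank of an element of an operator space is its \textbf{upper rank}.

Let $F : X \to V$ be a homomorphism between vector spaces. For $\lambda \in \K$, set
$$\delta(\lambda)F : x \longmapsto F(\lambda x)-\lambda F(x).$$
We say that $F$ is a \textbf{differential operator of order at most $m$} if $\delta(\lambda_0)\cdots\delta(\lambda_m)F=0$
for all $\lambda_0,\dots,\lambda_m$ in $\K$. Thus order $0$ means linear, and a composite of $m$ derivations of $\K$ has order at most $m$.
We say that $F$ is \textbf{$(q,q')$-linear} if
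$$\forall (\lambda,x) \in \K \times X, \quad F(\lambda^q x)=\lambda^{q'}F(x).$$
The $(2,1)$-linear maps are the root-linear maps of \cite{dSPRC1}.

\subsection{The problem}

Let $\calS$ be a linear subspace of $\calL(U,V)$. A homomorphism $F : \calS \to V$ is \textbf{range-compatible} if $F(s)$ lies in $\im s$
for every $s \in \calS$. The obvious examples are the \textbf{local} maps $s \mapsto s(x)$, where $x \in U$.

De Seguins Pazzis developed this notion as a tool for spaces of matrices with bounded rank \cite{dSPaffine,dSPrevisited} and for preserver problems.
It is also a form of algebraic reflexivity \cite{dSPRC1}. Given an operator space $\calT \subset \calL(X,V)$, the additive maps $f$ such that $f(x) \in \calT x$ for all $x$
correspond to the range-compatible homomorphisms on the space of all evaluations $t \in \calT \mapsto t(x)$.
He obtained the following two classifications.

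\begin{theo}[\cite{dSPRC1}]\label{oldrect}
Assume that $\# \K>2$, $\dim V \geq 2$ and $\codim \calS \leq 2\dim V-3$. Up to a local map, a range-compatible homomorphism on $\calS$ is zero, or
has the form $s \mapsto \alpha(s(x))$ where $\dim \calS x=1$ and $\alpha \in \Hom(\calS x,\calS x)$, or, in characteristic $2$, is obtained by applying a root-linear
form to the diagonal of a symmetric block.
\end{theo}

\begin{theo}[\cite{dSPsym}]\label{oldsym}
On a subspace of codimension at most $n-3$ in $\Mata_n(\K)$, all range-compatible homomorphisms are local.
The same holds on a subspace of codimension at most $n-2$ in $\Mats_n(\K)$, except that in characteristic $2$ one may add
a root-linear form applied to the diagonal.
\end{theo}

The field with two elements is studied further in \cite{dSPRC2}, and full spaces of Hermitian matrices were treated recently in \cite{dSPHerm}.
In all these results the codimension of $\calS$ is at most linear in the size of the matrices.
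They leave open what a range-compatible homomorphism looks like on any other space, and whether root-linear maps are an accident of characteristic $2$.

We answer these questions for all operator spaces over large fields and over finite fields.
Following Pop \cite{Pop}, a field is \textbf{large} if every smooth curve over it that has a rational point has infinitely many.
Algebraically closed fields, real closed fields, local fields and pseudo-algebraically closed fields are large (see the survey \cite{BSF}).

\subsection{Main results}

Some homomorphisms are range-compatible for a trivial reason.

\begin{Def}
A \textbf{certificate} for $\calS$ is a finite family of pairs $(\Sigma_i,W_i)$ of linear subspaces $\Sigma_i \subset \calS$ and $W_i \subset V$ such that
$$\forall s \in \calS, \; \exists i : \quad s \in \Sigma_i \quad \text{and} \quad W_i \subset \im s.$$
The \textbf{pieces} of $F \in \Hom(\calS,V)$ are the induced maps $F_i : \Sigma_i \to V/W_i$.
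We say that $F$ \textbf{respects} the certificate if its pieces vanish, and that $F$ is \textbf{elementary} if it respects some certificate.
\end{Def}

Elementary homomorphisms are range-compatible. For instance, the maps $s \mapsto \alpha(s(x))$ of Theorem \ref{oldrect} respect the certificate made of
$(\calS,\calS x)$ and $(\{s : s(x)=0\},\{0\})$. Over an infinite field, a single canonical certificate accounts for all the elementary homomorphisms
(Lemma \ref{canonical}), so these are simply the additive solutions of one finite system $F(\Sigma_i) \subset W_i$.

Let $r$ be the upper rank of $\calS$. We define $\mu(\calS)$ as the greatest integer $m \geq 1$ such that
$$m+2 \leq r \qquad \text{and, if $\K$ is algebraically closed,} \qquad 2m+1 \leq \dim U.$$
If there is no such integer, we set $\mu(\calS):=0$. Here is our main theorem.

\begin{theo}\label{main0}
Let $\K$ be a large field of characteristic $0$, and $\calS$ be any linear subspace of $\calL(U,V)$.
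\begin{enumerate}[(a)]
\item There is an integer $M$ such that every range-compatible homomorphism on $\calS$ is the sum of an elementary homomorphism
and of a range-compatible differential operator of order at most $M$.
\item If $F$ is a range-compatible homomorphism on $\calS$, then $\delta(\lambda_0)\cdots\delta(\lambda_{\mu(\calS)})F$ is elementary for all scalars $\lambda_0,\dots,\lambda_{\mu(\calS)}$.
\end{enumerate}
\end{theo}

The differential operators that occur are governed by the following finite-dimensional spaces of linear maps.

\begin{Def}
In characteristic $0$, a linear map $L : \calS \to V$ is \textbf{$m$-osculating} if, for every formal power series $s(\eps) \in \calS[[\eps]]$ and every $j \in \lcro 0,m\rcro$,
the vector $L(s^{(j)}(\eps))$ belongs to the range of $s(\eps)$ over $\K((\eps))$.
\end{Def}

\begin{theo}\label{explicit}
Let $\K$ be a large field of characteristic $0$, and $\calS$ be a space that is spanned by matrices whose entries are algebraic over $\Q$.
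The group of range-compatible homomorphisms on $\calS$ is generated by the elementary ones and by the maps
$$s \longmapsto L(s^D),$$
where, for some $m \in \lcro 0,\mu(\calS)\rcro$, the map $L$ is $m$-osculating and $D : \K \to \K$ is a differential operator of order at most $m$.
\end{theo}

\begin{cor}\label{criterion}
Let $\K$ be a large field of characteristic $0$, and $\calS$ be any linear subspace of $\calL(U,V)$.
If $0$ is the only elementary homomorphism and the only $1$-osculating map on $\calS$, then every range-compatible homomorphism on $\calS$ is linear.
The converse holds if $\K$ has infinite transcendence degree over $\Q$.
\end{cor}

No derivation appears in Theorems \ref{oldrect} and \ref{oldsym}. The next example shows that operators of every order occur, and that both bounds in the definition of
$\mu(\calS)$ are optimal.

\begin{ex}\label{exorder}
Let $m \geq 1$, and assume that $\K$ has characteristic $0$ and carries a non-zero derivation $\partial$. Let $(e_0,\dots,e_{m+1})$ be the canonical basis of $V=\K^{m+2}$.
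Let $\calS$ consist of the matrices with the $2m+1$ columns
$$x_ie_i-x_{i+1}e_{i+1} \quad (0 \leq i \leq m), \qquad x_{i+1}e_i-x_{i+2}e_{i+1} \quad (0 \leq i<m),$$
where $(x_0,\dots,x_{m+1}) \in \K^{m+2}$. With $D:=\partial^m$, which has order exactly $m$, set
$$F(s):=\sum_{i=0}^{m+1}(-1)^i\binom{m+1}{i}D(x_i)\,e_i.$$
Let $\varphi \in V^\star$ satisfy $\varphi \circ s=0$. The products $\varphi_ix_i$ are all equal. If they vanish, so does each $\varphi_iD(x_i)$.
Otherwise $x_i=t^ix_0$ and $\varphi_i=t^{-i}\varphi_0$ for some $t \neq 0$, and $\varphi(F(s))$ is a multiple of $(\delta(t)^{m+1}D)(x_0)=0$.
Hence $F$ is range-compatible. The pairs $(\varphi,s)$ of the second kind form an irreducible set whose projections span $V^\star$ and $\calS$.
By Lemma \ref{canonical}, there is no non-zero elementary homomorphism on $\calS$.
\end{ex}

Theorem \ref{main0} fails over $\C(t)$, so largeness cannot be dropped (Example \ref{nonlarge}). We turn to positive characteristic.

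\begin{theo}\label{mainp}
Let $\K$ be a large field of characteristic $p>1$, and $\calS$ be any linear subspace of $\calL(U,V)$.
There are a certificate for $\calS$ and a finite set $\Pi$ of pairs $(q,q')$ such that, for every range-compatible homomorphism $F$ on $\calS$:
\begin{enumerate}[(a)]
\item Each piece of $F$ is a sum of $(q,q')$-linear maps with $(q,q') \in \Pi$.
\item If $\K$ is algebraic over its prime field, or if $\calS$ has no non-zero elementary homomorphism, then $F$ is the sum of an elementary homomorphism
and of range-compatible $(q,q')$-linear maps with $(q,q') \in \Pi$.
\end{enumerate}
If $\K$ is algebraically closed, the pairs $(q,1)$ and $(1,q)$ with $q \leq 2^{\dim U}$ suffice in (a).
\end{theo}

We do not claim the splitting in (b) without one of its two assumptions.
Over a finite field every range-compatible homomorphism is elementary, and the meaningful statement is one that is uniform in the field.

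\begin{theo}\label{mainfinite}
For every $n$ there is a constant $C$ with the following property. If $\K$ is finite and $U,V$ have dimension at most $n$, then every linear subspace $\calS$ of $\calL(U,V)$
has a certificate with at most $C$ pairs such that each range-compatible homomorphism on $\calS$ is the sum of a homomorphism that respects it
and of range-compatible $(q,q')$-linear maps with $q,q' \leq C$.
\end{theo}

\begin{ex}\label{extwist}
Every pair $(q,q')$ occurs. Let $\calS$ consist of the matrices with $q'+1$ rows and with the columns $x_je_i-x_{j+1}e_{i+1}$, for $0 \leq i<q'$ and $0 \leq j<q$.
If $\varphi \circ s=0$ with $\varphi$ and $s$ non-zero, there is $(a,b) \neq (0,0)$ such that $ax_j=bx_{j+1}$ and $b\varphi_i=a\varphi_{i+1}$ for all $i,j$.
Then $(x_0,x_q)$ is a multiple of $(b^q,a^q)$, and $(\varphi_0,\varphi_{q'})$ is a multiple of $(a^{q'},b^{q'})$.
Hence $s \mapsto \alpha(x_0)e_0-\alpha(x_q)e_{q'}$ is range-compatible for every $(q,q')$-linear map $\alpha : \K \to \K$.
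\end{ex}

\begin{Rem}
Examples \ref{exorder} and \ref{extwist} give symmetric and alternating ones: replace $s$ with $\begin{bmatrix} 0 & s \\ \pm s^T & 0\end{bmatrix}$ and complete $F(s)$ with zeros.
Besides, a $\K$-linear space of matrices over a finite-dimensional division algebra, Hermitian or not, is an operator space over $\K$ with the same ranges.
Our theorems therefore apply to it.
\end{Rem}

Under a non-degeneracy assumption, we can work over any infinite field.

\begin{theo}\label{primitive}
Assume that $\K$ is infinite, that $\calS$ has upper rank $r$, and that the ranges of its rank $r$ operators have intersection $\{0\}$.
Then every range-compatible homomorphism on $\calS$ is a sum of range-compatible $(1,q)$-linear maps with $q \leq r$.
In particular, it is linear if the characteristic is $0$ or greater than $r$.
\end{theo}

The assumption means that no quotient of $V$ by a line lowers the upper rank. It holds for every primitive space of bounded rank matrices
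in the sense of Atkinson and Lloyd \cite{AtkLloyd}.

\begin{Def}
Let $V=\K^n$ with $n \geq 2$. We call $\calS$ \textbf{regular} if, over an algebraic closure of $\K$, the linear map $s \in \calS \mapsto \varphi \circ s$ has rank $\dim U$
for all $\varphi \in V^\star$ outside of an algebraic set of codimension at least $2$.
For a subspace of $\Mata_n(\K)$ we require instead that $n \geq 3$ and that this rank be $n-1$.
\end{Def}

\begin{theo}\label{regular}
Assume that $\K$ is infinite and $\calS$ is regular. The group of range-compatible homomorphisms on $\calS$ is generated by the maps
$$s \longmapsto \bigl(\alpha(\ell_1(s)),\dots,\alpha(\ell_n(s))\bigr),$$
where $q \leq \dim U$, the map $\alpha : \K \to \K$ is $(q,1)$-linear, and $\ell_1,\dots,\ell_n$ are linear forms on $\calS$ such that
\begin{equation}\label{frob}
\forall (\varphi,s) \in V^\star \times \calS, \quad \sum_{i=1}^n \varphi_i^q\,\ell_i(s)=\varphi\bigl(s(g(\varphi))\bigr)
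\end{equation}
for some homogeneous polynomial map $g : V^\star \to U$ of degree $q-1$.
In particular, they are all local if the characteristic is $0$ or greater than $\dim U$.
\end{theo}

The case $q=1$ gives the local maps. For symmetric matrices, the case $q=2$, $g(\varphi)=\varphi^T$ gives the root-linear maps of Theorem \ref{oldsym}.

All the spaces in Theorem \ref{oldsym} are regular. Indeed, an exceptional $\varphi \neq 0$ yields a form $s \mapsto \varphi(s(x))$ that is non-zero on the ambient space and vanishes on $\calS$.
That form determines the pair of lines spanned by $\varphi^T$ and $x$ in the symmetric case, and the plane that they span in the alternating case.
The exceptional set thus has dimension at most $\codim \calS$ or $\codim \calS+1$, respectively, which accounts for the bounds $n-2$ and $n-3$.
(Theorem \ref{oldsym} is not superseded: it covers finite fields and is more precise in small characteristic.)
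For generic spaces, one can go all the way down to dimension $3$.

\begin{theo}\label{generic}
Let $\K$ be algebraically closed of characteristic $0$, and let $n \geq 3$. On a generic subspace of $\Mats_n(\K)$ or $\Mata_n(\K)$ of any given dimension $d \geq 3$,
every range-compatible homomorphism is local.
\end{theo}

This fails for $d=2$, since a generic symmetric pencil is congruent to a diagonal one.

\subsection{Strategy and structure of the article}

The proofs of Theorems \ref{oldrect} and \ref{oldsym} go by induction on $\dim V$ and need the bound on the codimension at each step.
We study instead the equation $\varphi(F(s))=0$ on each irreducible component of the set of pairs $(\varphi,s)$ such that $\varphi \circ s=0$.
We read it as a linear system over the ring $\K \otimes_\Z \K$, and we prove that its solutions are annihilated by an explicit kind of ideal.

For a monomial curve this is an equation $\sum x^{a_k}f_k(x^{b_k})=0$, which was solved in characteristic $0$ by Ebanks \cite{Ebanks} and by Gselmann, Kiss and Vincze \cite{GKV}.
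The binomial identity in Example \ref{exorder} is a known characterization of higher derivations (see \cite{GKV}).
Our use of $\K \otimes_\Z \K$ is an algebraic counterpart of the spectral synthesis of Kiss and Laczkovich \cite{KissLacz},
and the shape of the results recalls the work of Borel and Tits on abstract homomorphisms \cite{BorelTits}.
There are two new difficulties: our components have no parametrization in general, and $\K \otimes_\Z \K$ need not be Noetherian.

Section \ref{techniques} sets up the tools. In Section \ref{structure} we prove Theorems \ref{main0}(a), \ref{mainp} and \ref{mainfinite}.
Section \ref{diffop} deals with differential operators and yields Theorem \ref{main0}(b), Theorem \ref{explicit} and Corollary \ref{criterion}.
The last three theorems are proved in Section \ref{regularsection}.

\section{Module and scaling techniques}\label{techniques}

From now on $\K$ is infinite, except in Section \ref{finitesection}. Finite-dimensional vector spaces over $\K$ carry the Zariski topology. A closed subset $Y$ is a set of $\K$-points,
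and $\K[Y]$ is its ring of polynomial functions.

\subsection{Module techniques}

Set $A:=\K \otimes_\Z \K$ and, for $\lambda \in \K$,
$$\sigma(\lambda):=\lambda \otimes 1, \qquad \tau(\lambda):=1 \otimes \lambda, \qquad \delta(\lambda):=\tau(\lambda)-\sigma(\lambda).$$
Every $A$-module is viewed as a vector space over $\K$ through $\sigma$.
The ring $A$ acts on homomorphisms between vector spaces by $((\lambda \otimes \lambda')F)(x)=\lambda F(\lambda' x)$, which agrees with our earlier use of $\delta(\lambda)$.
Let $I_{q,q'}$ be the ideal generated by the elements $\tau(\lambda)^q-\sigma(\lambda)^{q'}$, and set $I:=I_{1,1}$, so that $A/I=\K$.
A homomorphism is $(q,q')$-linear if and only if $I_{q,q'}$ annihilates it. It is a differential operator of order at most $m$ if and only if $I^{m+1}$ does.

Consider the closed set
$$Z:=\{(\varphi,s) \in V^\star \times \calS : \; \varphi \circ s=0\}$$
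and its irreducible components $Z_i$. Let $\Phi_i \subset V^\star$ and $\Sigma_i \subset \calS$ be the spans of the two projections of $Z_i$, and set $W_i:={}^o\Phi_i$.

\begin{lemma}\label{canonical}
The pairs $(\Sigma_i,W_i)$ form a certificate, and every elementary homomorphism respects it.
\end{lemma}

\begin{proof}
A finite family of pairs $(\Sigma'_j,{}^o\Phi'_j)$ is a certificate if and only if the sets $\Phi'_j \times \Sigma'_j$ cover $Z$.
Indeed, the fiber of $Z$ over a given $s$ is a vector space, and hence it is covered by those sets only if it lies in one of them.
This gives the first statement. For any certificate, the irreducible set $Z_i$ lies in some $\Phi'_j \times \Sigma'_j$.
Then $\Sigma_i \subset \Sigma'_j$ and ${}^o\Phi'_j \subset W_i$, which gives the second one.
\end{proof}

Pieces will always refer to this \textbf{canonical certificate}. Set $E:=V^\star \otimes_\Z \calS$, a free $A$-module of finite rank.
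Let $N$ be the submodule generated by the tensors $\varphi \otimes s$ with $(\varphi,s) \in Z$, and set
$$N':=\sum_i \Phi_i \otimes_\Z \Sigma_i.$$
The submodule $N'$ is finitely generated and includes $N$. The formula $\beta_F(\varphi \otimes s)=\varphi(F(s))$ identifies $\Hom(\calS,V)$ with the space of $\K$-linear forms on $E$,
and $\beta_{aF}(e)=\beta_F(ae)$ for $a \in A$. Thus $F$ is range-compatible if and only if $\beta_F$ vanishes on $N$, and it is elementary if and only if $\beta_F$ vanishes on $N'$.
Both classes are $A$-submodules of $\Hom(\calS,V)$.

\begin{lemma}\label{splitting}
Let $\fb$ be an ideal such that $N' \cap \fb E \subset N$. Every range-compatible homomorphism $F$ is the sum of an elementary one and of a range-compatible one that is annihilated by $\fb$.
\end{lemma}

\begin{proof}
There is a linear form on $N'+\fb E$ that equals $\beta_F$ on $N'$ and $0$ on $\fb E$. Extend it to a linear form $\beta_G$ on $E$.
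Then $G$ is range-compatible, $\fb G=0$, and $F-G$ is elementary.
\end{proof}

\subsection{On characters}

We start with Dedekind's classical argument.

\begin{lemma}\label{dedekind}
Let $\chi_0,\dots,\chi_k$ be homomorphisms from an abelian group $\Gamma$ to $A^\times$, and $v_0,\dots,v_k$ be elements of an $A$-module.
Let $w,\lambda_1,\dots,\lambda_k$ belong to $\Gamma$. Assume that $\sum_j \chi_j(\lambda w)v_j=0$ whenever $\lambda$ is the product of a subfamily of $(\lambda_1,\dots,\lambda_k)$. Then
$$\prod_{j=1}^k \bigl(\chi_0(\lambda_j)-\chi_j(\lambda_j)\bigr)\,v_0=0.$$
\end{lemma}

\begin{proof}
Let $T_j$ be the translation by $\lambda_j$ of functions on $\Gamma$. Apply $\prod_{j \geq 1}(T_j-\chi_j(\lambda_j))$ to $\sum_j \chi_jv_j$, evaluate at $w$, and divide by $\chi_0(w)$.
\end{proof}

For $(a,b) \in \Z^2 \setminus \{(0,0)\}$, let $J_{a,b}$ be the ideal generated by the elements $\sigma(\lambda)^a\tau(\lambda)^b-1$, with $\lambda \in \K^\times$.
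The next lemma is a form of the algebraic independence of field embeddings that allows for nilpotent elements.

\begin{lemma}\label{characters}
If $J_{a,b} \neq A$, then $(a,b)$ is an integer multiple of $(q',-q)$ for some powers $q,q'$ of $p$ such that $I_{q,q'} \subset J_{a,b}$.
\end{lemma}

\begin{proof}
Write $(a,b)=e\,(a',-b')$ with $a',b'$ coprime and $a' \geq 0$. Take a prime ideal that includes $J_{a,b}$, and let $\kappa$ be an algebraic closure of its residue field.
The closure $G$ of the set of all points $(\sigma(\lambda),\tau(\lambda))$ in $\kappa^2$ is an infinite algebraic subgroup. For $\lambda \neq 0$ these points lie on the curve $x^ay^b=1$.
Hence the identity component $G^0$ is the closure of a curve $x^{a'}y^{-b'}=\zeta$, with $\zeta \neq 0$.

Multiplication by $(\sigma(\lambda),\tau(\lambda))$, for $\lambda \neq 0$, preserves $G$ and hence $G^0$. The inverse image of $G^0$ in $\K$ is therefore an ideal of finite index, that is, $\K$ itself.
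In particular $\zeta=1$. As $G^0$ contains the origin, $a'$ and $b'$ are positive. As it is smooth there, one of them equals $1$.
As it is a subgroup, the other one is a power of $p$.

Write $e=e_0p^j$ with $e_0$ invertible in $\K$, and set $(q',q):=p^j(a',b')$. Let $\xi$ be the class of $\sigma(\lambda)^{q'}\tau(\lambda)^{-q}$ in $A/J_{a,b}$.
We have shown that $\xi-1$ lies in every prime ideal, so $1+\xi+\cdots+\xi^{|e_0|-1}$ is a unit. Since $\xi^{e_0}=1$, we conclude that $\xi=1$.
\end{proof}

\begin{lemma}\label{comaximal}
Ideals $I_{q,q'}$ with distinct ratios $q/q'$ are comaximal. If $p>1$, every finite product of ideals $I_{q,q'}$ includes such a product with pairwise distinct ratios.
\end{lemma}

\begin{proof}
If a prime ideal includes $I_{q_1,q'_1}$ and $I_{q_2,q'_2}$, then $\lambda^{q'_1q_2}=\lambda^{q'_2q_1}$ for all $\lambda \in \K$, and so the ratios are equal.
Next, the generators of $I_{qp^j,q'p^j}$ are the $p^j$-th powers of those of $I_{q,q'}$. Hence a product of ideals with a common ratio includes a single one with that ratio.
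\end{proof}

We shall use this through the Chinese remainder theorem. If a homomorphism $G$ is annihilated by a product of ideals $I_{q_j,q'_j}$ with distinct ratios,
then $G=\sum_j a_jG$, where $a_j \in A$ and $a_jG$ is $(q_j,q'_j)$-linear.

\subsection{The scaling technique}

Here $\K$ is large. By Proposition 1.1 of \cite{Pop}, the $\K$-points are dense in every smooth irreducible $\K$-variety that has one, and $\K$ is existentially closed in $\K((\eps))$.

Let $Y$ be an irreducible closed set. For every field extension $\K'$, the ring $\K[Y] \otimes_\K \K'$ is a ring of functions on $Y$ whose zero sets are closed, and hence it is a domain.
Thus $\K[Y]$ is geometrically integral. We can therefore choose $u=(u_1,\dots,u_\nu)$ in $\K[Y]$, a separating transcendence basis of its fraction field $\K(Y)$, and then a non-zero $g \in \K[u]$ such that
$$R:=\K[Y][1/g] \quad \text{is finite, free and \'etale over} \quad P:=\K[u][1/g].$$
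Set $Y':=\{z \in Y : g(u(z)) \neq 0\}$ and $\Omega:=u(Y') \subset \K^\nu$. After translating $u$, we may assume that $u(z_0)=0$ for some $z_0 \in Y'$.
We call these data a \textbf{chart} of $Y$.

The set $\Omega$ need not be Zariski-open, but it behaves like a neighborhood of $0$. This is the idea behind the \'etale-open topology \cite{JTWY}, and we use it in the following form.

\begin{lemma}[Scaling Lemma]\label{scaling}
For every finite subset $\Lambda$ of the group $(\K^\times)^\nu$, there is $w \in (\K^\times)^\nu$ such that $\Lambda w \subset \Omega$.
\end{lemma}

\begin{proof}
Form the fiber product over $\mathbb{A}^\nu$ of the \'etale morphisms $\lambda^{-1}u : \operatorname{Spec} R \to \mathbb{A}^\nu$, for $\lambda \in \Lambda$.
Its connected component through $(z_0,\dots,z_0)$ is smooth and irreducible, and it dominates $\mathbb{A}^\nu$. Its $\K$-points being dense, one of them lies over some $w \in (\K^\times)^\nu$.
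\end{proof}

\section{Range-compatible homomorphisms over large fields and finite fields}\label{structure}

\subsection{The key proposition}

\begin{prop}\label{key}
If $\K$ is large, there is a finite product $\fa$ of ideals $I_{q,q'}$ such that $\fa N' \subset N$.
Consequently, $\fa$ annihilates every piece of every range-compatible homomorphism on $\calS$.
\end{prop}

\begin{proof}
It suffices to treat one component $Y=Z_i$, with spans $\Phi$ and $\Sigma$. Set $c:=\dim \Phi \dim \Sigma$, which we may assume positive.
Choose bases of $\Phi$ and $\Sigma$, and let $\varphi_a$ and $s_b$ be the resulting coordinate functions on $Y$.
The set $X:=Y^c$ is closed and irreducible. We take a chart of $X$, with the above notation.

\vskip 2mm
\noindent \textbf{Step 1: A determinant.} Let $h \in \K[X] \otimes_\Z \K[X]$ be the $c$ by $c$ determinant
$$h(z,z')=\det\bigl(\varphi_a(z_k) \otimes s_b(z'_k)\bigr)_{(a,b),\,k}.$$
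Let $J$ be the ideal of $A$ generated by the values $h(z,z)$, for $z \in X$. By Cramer's rule,
$$J\,(\Phi \otimes_\Z \Sigma) \subset N.$$
We shall prove that $J$ includes a product of ideals $I_{q,q'}$.

\vskip 2mm
\noindent \textbf{Step 2: Its norm.} The ring $R \otimes_\Z R$ is finite and free over $P \otimes_\Z P=A[u,u'][1/(g \otimes g)]$.
Multiplying the norm of $h$ by a power of $g \otimes g$, we obtain a polynomial
$$H=\sum_{(\alpha,\beta)} H_{\alpha,\beta}\,u^\alpha u'^\beta \in A[u,u'].$$
By the Cayley--Hamilton theorem, $H$ is a multiple of $h$ in $R \otimes_\Z R$. Hence
\begin{equation}\label{normvanish}
\forall w \in \Omega, \quad H(\sigma(w),\tau(w)) \in J.
\end{equation}
We claim that the coefficients of $H$ generate the unit ideal. Let $\kappa$ be the residue field of a prime ideal of $A$.
When $z$ and $z'$ range \emph{independently} over $Y$, the vectors $\bigl(\sigma(\varphi_a(z))\,\tau(s_b(z'))\bigr)_{a,b}$ span $\kappa^c$.
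Therefore $h$ has a non-zero image in
$$(\K[X] \otimes_\Z \K[X]) \otimes_A \kappa=(\K[X] \otimes_{\K,\sigma} \kappa) \otimes_\kappa (\K[X] \otimes_{\K,\tau} \kappa).$$
This ring is a domain, as $\K[X]$ is geometrically integral, and $g \otimes g$ is non-zero in it.
So the image of $h$ in the domain $(R \otimes_\Z R) \otimes_A \kappa$ is non-zero, and its norm is non-zero too. Hence $H \neq 0$ in $\kappa[u,u']$, which proves the claim.

\vskip 2mm
\noindent \textbf{Step 3: Separating the monomials.} Each monomial of $H$ defines a character $w \mapsto \sigma(w)^\alpha\tau(w)^\beta$ of $(\K^\times)^\nu$.
Fix one of them, $\chi_0$, with coefficient $H_0$, and let $\chi_1,\dots,\chi_k$ correspond to the other monomials.
For any $\lambda_1,\dots,\lambda_k$ in $(\K^\times)^\nu$, the Scaling Lemma and \eqref{normvanish} allow us to apply Lemma \ref{dedekind} in $A/J$. This gives
$$H_0\prod_{j=1}^k\bigl(\chi_0(\lambda_j)-\chi_j(\lambda_j)\bigr) \in J.$$
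Take all the coordinates of $\lambda_j$ equal to $1$, except for one at which the exponents of $\chi_0$ and $\chi_j$ differ.
As that coordinate varies, the $j$-th factor runs, up to units, through the generators of an ideal $J_{a,b}$.
Thus a product of such ideals multiplies $H_0$ into $J$. Doing this for every coefficient and using Step 2, we find that $J$ includes a product of ideals $J_{a,b}$.
Lemma \ref{characters} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main0}(a)}

Assume that $\K$ has characteristic $0$. Proposition \ref{key} gives $m \geq 1$ such that $I^mN' \subset N$.
By Lemma \ref{splitting}, it only remains to prove the following Artin--Rees property.

\begin{lemma}
There is an integer $e \geq 0$ such that $N' \cap I^{m+e}E \subset I^mN'$.
\end{lemma}

\begin{proof}
Identify $E$ with $A^c$. Choose a finitely generated subfield $k$ of $\K$ such that a finite set of generators of $N'$ lies in $A_1^c$, where $A_1:=\K \otimes_\Z k$.
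Let $N_1$ be the $A_1$-module that they generate, and set $I_1:=I \cap A_1$. The ring $A_1$ is Noetherian, being a localization of a finitely generated $\K$-algebra.
The Artin--Rees lemma gives $e$ such that $N_1 \cap I_1^{j+e}A_1^c \subset I_1^jN_1$ for all $j \in \Z$, where non-positive powers of $I_1$ mean $A_1$.

Let $t=(t_l)$ be a transcendence basis of $\K$ over $k$. Then $A_2:=\K \otimes_\Z k[t]$ is a polynomial ring over $A_1$ in the variables $\delta(t_l)$.
Let $I_2$ be its ideal generated by $I_1$ and those variables. Comparing the coefficients of each monomial, we get
$$A_2N_1 \cap I_2^{m+e}A_2^c \subset I_2^mN_1.$$
Since $A$ is flat over $A_2$, it follows that $N' \cap I_2^{m+e}E \subset I^mN'$.

Any $\lambda \in \K$ is a simple root of a polynomial $f$ with coefficients in $k[t]$. Modulo $I_2A$, the maps $\sigma$ and $\tau$ agree on $k[t]$.
Subtracting the two images of $f(\lambda)=0$, we obtain $a\,\delta(\lambda) \in I_2A$ for some $a \in A$ whose class in $A/I$ is $f'(\lambda) \neq 0$.
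Hence $I$ and $I_2A$ have the same localization at $I$.

Finally, let $x \in N' \cap I^{m+e}E$. For some $a \notin I$, we have $ax \in N' \cap I_2^{m+e}E \subset I^mN'$. As $a$ is invertible modulo $I^m$, we conclude that $x \in I^mN'$.
\end{proof}

\subsection{Proof of Theorem \ref{mainp}}

We use the canonical certificate. By Lemma \ref{comaximal}, we may assume in Proposition \ref{key} that $\fa=\prod_{(q,q') \in \Pi}I_{q,q'}$, with pairwise distinct ratios. This gives (a).

For (b) it suffices, by Lemma \ref{splitting}, to show that $N' \cap \fa E \subset \fa N'$. If there is no non-zero elementary homomorphism, then $N'=E$ and this is clear.
If $\K$ is algebraic over its prime field, then $A$ is a directed union of finite products of fields, and so its finitely generated ideals are generated by idempotents.
Any $x \in \fa E$ then satisfies $x=ax$ for some $a \in \fa$, whence the inclusion.

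Assume now that $\K$ is algebraically closed. Since $\K$ is perfect, each summand $G$ of a piece $F_i$ is $(1,q)$-linear or $(q,1)$-linear for some $q$.
As $G \in AF_i$, we have $\varphi(G(s))=0$ on $Z_i$. Assume that $G \neq 0$. In the first case, this identity reads
$\sum_a \varphi_a\,\ell_a(s)^q=0$, where the $\varphi_a$ are coordinates on $\Phi_i$ and the $\ell_a$ are linear forms on $\Sigma_i$, not all zero.
Choose a smooth point $(\varphi',s')$ of $Z_i$ at which some $\ell_a$ does not vanish. The linear form $\sum_a \varphi_a\,\ell_a(s')^q$ is non-zero on $Z_i$, where it equals
$$\sum_a \varphi_a\bigl(\ell_a(s')-\ell_a(s)\bigr)^q.$$
The corresponding hyperplane section of $Z_i$ therefore has multiplicity at least $q$ at $(\varphi',s')$, so $q \leq \deg Z_i$.
As $Z$ is defined by $\dim U$ quadratic equations, B\'ezout's inequality gives $q \leq 2^{\dim U}$.
In the second case, raise the identity to the power $q$ and exchange the roles of $\varphi$ and $s$.

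\subsection{Proof of Theorem \ref{mainfinite}}\label{finitesection}

If $\K$ is finite, $A$ is a product of copies of $\K$ indexed by the automorphisms of $\K$.
Hence every range-compatible homomorphism is a sum of range-compatible semi-linear maps.

Assume that, for each integer $j$, some pair $(\K_j,\calS_j)$ violates the statement with $C=j$.
All range-compatible homomorphisms respect the certificate $(\K_js,\im s)_{s \in \calS_j}$, so $\# \K_j$ tends to infinity.
Let $(\K,\calS)$ be the ultraproduct of these pairs along a non-principal ultrafilter. The field $\K$ is pseudo-algebraically closed \cite{Ax}, and hence large.
Let $\fa$ be given by Proposition \ref{key}, and let $\Pi$ be the set of pairs $(q,q')$ that appear in it.

By \L o\'s's theorem, the canonical certificate of $\calS$ is the ultraproduct of certificates of the spaces $\calS_j$, with a fixed number of pairs.
For almost all $j$, that number and the integers in $\Pi$ are at most $j$, and those integers are powers of the characteristic of $\K_j$.
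For such $j$, our assumption provides a range-compatible semi-linear map on $\calS_j$ that does not respect the certificate and is not $(q,q')$-linear for any $(q,q') \in \Pi$.

The ultraproduct $F$ of these maps is range-compatible, has a non-zero piece $F_i$, and is semi-linear for some automorphism $\gamma$.
For each $(q,q') \in \Pi$ there is $\lambda \in \K$ such that $\gamma(\lambda)^q \neq \lambda^{q'}$, and then $\tau(\lambda)^q-\sigma(\lambda)^{q'}$ acts on $F_i$ as a non-zero scalar.
This contradicts $\fa F_i=0$.

\section{Range-compatible differential operators}\label{diffop}

Throughout this section, $\K$ is a large field of characteristic $0$.

\subsection{Basic lemmas}

Let $\Phi \subset V^\star$ and $\Sigma \subset \calS$ be linear subspaces, and $Y \subset \Phi \times \Sigma$ be closed and irreducible.
We view its projections $\varphi$ and $s$ as vectors with entries in $\K(Y)$. A linear map $L : \Sigma \to \Phi^\star$ \textbf{osculates $Y$ to order $m$} if
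$$\varphi\bigl(L(\partial_1\cdots\partial_j s)\bigr)=0$$
for all $j \in \lcro 0,m\rcro$ and all $\K$-derivations $\partial_1,\dots,\partial_j$ of $\K(Y)$.
By the Leibniz rule, it is enough to test the monomials of degree at most $m$ in a commuting basis of derivations.

Given a vector with entries in $\K((\eps))$, consider the prime ideal of the polynomials over $\K$ that vanish on it.
Since $\K$ is existentially closed in $\K((\eps))$, this is the ideal of an irreducible closed set $Y$, which we call the \textbf{locus} of the vector.
Thus $\K(Y)$ embeds in $\K((\eps))$.

\begin{lemma}\label{arcs}
A linear map $L : \calS \to V$ is $m$-osculating if and only if it osculates every irreducible closed subset of $Z$ to order $m$.
\end{lemma}

\begin{proof}
Assume that the second condition holds, and let $\varphi(\eps) \circ s(\eps)=0$. The locus $Y$ of this pair lies in $Z$.
By the chain rule, the restriction of $(d/d\eps)^j$ to $\K(Y)$ is a combination, over $\K((\eps))$, of products of at most $j$ derivations of $\K(Y)$.
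Hence $\varphi(\eps)$ annihilates $L(s^{(j)}(\eps))$ for $j \leq m$.

Conversely, take a chart of an irreducible closed set $Y \subset Z$, a point $z \in Y'$ and a derivation $\partial=\sum v_l\,\partial/\partial u_l$ of $R$, with $v \in \K^\nu$.
The algebra homomorphism $f \mapsto \sum_j (\partial^jf)(z)\,\eps^j/j!$ takes $(\varphi,s)$ to a pair of series such that $\varphi(\eps) \circ s(\eps)=0$.
If $L$ is $m$-osculating, setting $\eps=0$ shows that $\varphi(L(\partial^js))$ vanishes at $z$ for $j \leq m$. It remains to vary $z$ and $v$.
\end{proof}

The next lemma extracts a geometric condition from the leading term of a differential operator. Comparable density statements for jets are known over differentially large fields \cite{LST},
but here nothing is assumed about the derivations of $\K$.

\begin{lemma}\label{symbol}
Let $Y \subset \Phi \times \Sigma$ be closed and irreducible, and $G : \Sigma \to \Phi^\star$ be a differential operator of order at most $m$.
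Assume that $\varphi((aG)(s))=0$ for all $(\varphi,s) \in Y$ and all $a \in A$. Then, for every $\lambda \in \K^\times$, the linear map $L:=\delta(\lambda)^mG$ osculates $Y$ to order $m$.
\end{lemma}

\begin{proof}
Take a chart of $Y$ and set $\vartheta_l:=u_l\,\partial/\partial u_l$. It suffices to prove that $\varphi(L(\vartheta^\alpha s))=0$ for $|\alpha|=m$:
the case $|\alpha|=j<m$ follows by replacing $G$ with $\delta(\lambda)^{m-j}G$.

Set $B:=A/I^{m+1}$, introduce variables $\eta=(\eta_1,\dots,\eta_\nu)$, and set
$$\calR:=(R \otimes_\K B)[\eta]/(I,\eta)^{m+1}.$$
The ideal $(I,\eta)$ of $\calR$ is nilpotent, with quotient $R$. As $R$ is \'etale over $P$, there is a unique ring homomorphism $\theta : R \to \calR$ that lifts the identity of $R$,
restricts to $\tau$ on $\K$ and maps each $u_l$ to $u_l\exp(\eta_l)$. By uniqueness, it equals $\exp(\sum \eta_l\vartheta_l)$ modulo $I$. For the coordinates $s_b$ of $s$, we can thus write
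$$\theta(s_b)=\sum_{|\alpha| \leq m}c_{b,\alpha}\,\eta^\alpha, \qquad c_{b,\alpha} \in R \otimes_\K B, \qquad c_{b,\alpha} \equiv \frac{\vartheta^\alpha s_b}{\alpha!} \mod I.$$
In coordinates, $\varphi(G(s))=\sum_{a,b}\varphi_aG_{a,b}(s_b)$, where the $G_{a,b} : \K \to \K$ have order at most $m$.
Let $\beta_{a,b}$ be the linear form $x \mapsto (xG_{a,b})(1)$ on $B$. For $y \in (IB)^\nu$, set
$$Q_y:=\sum_{a,b}\varphi_a\cdot(\operatorname{id} \otimes \beta_{a,b})\Bigl(\sum_\alpha c_{b,\alpha}\,y^\alpha\Bigr) \in R.$$
All the $Q_y$ lie in one finite-dimensional subspace of $R$. Taking norms, we find an integer $d$ such that every non-zero $Q_y$ divides a non-zero polynomial in $u$ of degree at most $d$.

For $w \in (\K^\times)^\nu$, set $y(w):=\bigl(\log(\tau(w_l)/\sigma(w_l))\bigr)_l$. This is a group homomorphism into $(IB)^\nu$, and it vanishes on $(\Q^\times)^\nu$.
Let $z \in Y'$ satisfy $u(z)=w$. Composing $\theta$ with the evaluation at $z$ and at $\eta=y(w)$, we obtain a ring homomorphism $R \to B$.
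It agrees with $f \mapsto \tau(f(z))$ on $P$ and modulo $I$, and hence everywhere. Therefore
\begin{equation}\label{frozen}
Q_{y(w)}(z)=\varphi(z)\bigl(G(s(z))\bigr)=0.
\end{equation}

For $k \in \Z^\nu$, write $\lambda^k:=(\lambda^{k_1},\dots,\lambda^{k_\nu})$. The Scaling Lemma gives $w$ such that $v\lambda^kw \in \Omega$ for all $v \in \lcro 1,d+1\rcro^\nu$ and all $k \in \lcro 0,m\rcro^\nu$.
Fix such a $k$. Since $y(v\lambda^kw)$ does not depend on $v$, identity \eqref{frozen} shows that $Q_{y(\lambda^kw)}$ has a zero above each point of a grid of side $d+1$. Hence $Q_{y(\lambda^kw)}=0$.

Now $y(\lambda^kw)=y(w)+k\xi$, where $\xi:=\log(\tau(\lambda)/\sigma(\lambda))$. So $k \mapsto Q_{y(\lambda^kw)}$ is a polynomial of degree at most $m$ that vanishes on $\lcro 0,m\rcro^\nu$, and hence it is zero.
In $B$ we have $\xi^m=\lambda^{-m}\delta(\lambda)^m$ and $I\xi^m=0$. For $|\alpha|=m$, the coefficient of $k^\alpha$ is therefore $\lambda^{-m}\varphi(L(\vartheta^\alpha s))/\alpha!$, which completes the proof.
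\end{proof}

Taking $\Phi=V^\star$ and $\Sigma=\calS$ and using Lemma \ref{arcs}, we deduce:

\begin{cor}\label{symbolcor}
If $F$ is a range-compatible differential operator of order at most $m$, then $\delta(\lambda)^mF$ is $m$-osculating for all $\lambda \in \K$.
\end{cor}

Note that an operator $G$ of order exactly $m$ satisfies $\delta(\lambda)^mG \neq 0$ for some $\lambda$. This follows by polarization, since $\delta$ is additive.

\begin{lemma}\label{construct}
Let $\calS$ be spanned by matrices with entries in a subfield $k$. If $L$ is $m$-osculating and $D : \K \to \K$ is a $k$-linear differential operator of order at most $m$,
then $s \mapsto L(s^D)$ is range-compatible.
\end{lemma}

\begin{proof}
Note that $s^D \in \calS$, as $D$ is $k$-linear. Let $(\varphi,s) \in Z$, and let $k'$ be the field generated over $k$ by its entries.
Choose a transcendence basis $(t_l)$ of $k'$ over $k$ and set $\partial_l:=\partial/\partial t_l$.
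For any rational combination $\partial$ of the $\partial_l$, the $k$-algebra homomorphism $\exp(\eps\partial) : k' \to k'[[\eps]]$ takes $(\varphi,s)$ to a pair
such that $s(\eps) \in \calS[[\eps]]$ and $\varphi(\eps) \circ s(\eps)=0$. Hence $\varphi(L(\partial^js))=0$ for $j \leq m$.
Varying $\partial$, we get $\varphi(L(\partial^\alpha s))=0$ for every monomial $\partial^\alpha$ in the $\partial_l$ with $|\alpha| \leq m$.
Those monomials form a basis over $\K$ of the $k$-linear differential operators $k' \to \K$ of order at most $m$. Therefore $\varphi(L(s^D))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main0}(b)}

By Proposition \ref{key}, each piece $F_i$ is a differential operator. If its order is $m \geq 1$, Lemma \ref{symbol} gives a non-zero linear map that osculates $Z_i$ to order $m$.
Hence the next proposition shows that all pieces have order at most $\mu(\calS)$, which is the required statement.

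\begin{prop}\label{orderbound}
If a non-zero linear map $L : \Sigma_i \to \Phi_i^\star$ osculates $Z_i$ to order $m \geq 1$, then $m \leq \mu(\calS)$.
\end{prop}

\begin{proof}
Set $\LL:=\K(Z_i)$ and $T:=\im L$, and write $T_\LL:=T \otimes_\K \LL$. Set $x:=L(s) \in T_\LL$, and let $y \in T_\LL^\star$ be the restriction of $\varphi$. Both are non-zero,
because the projections of $Z_i$ span $\Sigma_i$ and $\Phi_i$. Let $O_j \subset T_\LL$ be spanned by the images of $x$ under the products of at most $j$ derivations.
By assumption $y$ vanishes on $O_m$, so $O_m \neq T_\LL$.

If $O_j=O_{j+1}$, then $O_j$ is stable under all $\K$-derivations. The entries of its reduced echelon basis are then annihilated by them, and so they lie in $\K$, which is algebraically closed in $\LL$.
As the values of $x$ span $T$, this forces $O_j=T_\LL$. Consequently
\begin{equation}\label{flag}
\{0\} \neq O_0 \subsetneq O_1 \subsetneq \cdots \subsetneq O_m \subsetneq T_\LL.
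\end{equation}

\noindent \textbf{Step 1: The upper rank $r$ is at least $m+2$.}
Let $\psi \in V^\star \otimes_\K \LL$ satisfy $\psi \circ s=0$. We claim that $\psi$ lies in $\Phi_i \otimes_\K \LL$ and vanishes on $O_m$.
We may assume that $\psi$ is polynomial on $Z_i$. The image of $Z_i \times \K$ under $(z,c) \mapsto (\varphi(z)+c\,\psi(z),s(z))$ is an irreducible subset of $Z$ that includes $Z_i$, so it equals $Z_i$.
This proves the first part of the claim, and gives an embedding $\iota : \LL \to \LL(c)$ with $\iota(\varphi)=\varphi+c\,\psi$ and $\iota(s)=s$.
By the chain rule, a product of $j$ derivations of $\LL(c)$ restricts on $\iota(\LL)$ to a combination of products of at most $j$ derivations of $\iota(\LL)$.
Hence $\varphi+c\,\psi$ vanishes on $O_m$, and so does $\psi$.

It follows that $\rk s \geq \dim O_m \geq m+1$ over $\LL$. Assume that $\rk s=r$. The open subset of $Z$ on which the rank is $r$ is a vector bundle over a dense open subset of $\calS$.
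It is irreducible and meets $Z_i$, so it lies in $Z_i$. The coordinates of $s$ in $\calS$ are then algebraically independent, whence $O_1=T_\LL$. This contradicts \eqref{flag}. Thus $r \geq m+2$.

\vskip 2mm
\noindent \textbf{Step 2: If $\K$ is algebraically closed, then $\dim U \geq 2m+1$.}
Consider the image of $Z_i$ under the surjective linear map $\Phi_i \times \Sigma_i \to T^\star \times T$. Its dimension is the rank of the map $\partial \mapsto (\partial y,\partial x)$ on the $\K$-derivations of $\LL$.
We always have $\partial x \in O_1$. If $\partial x=0$, then $\partial O_m \subset O_m$, as one sees by moving $\partial$ to the right with commutators, and hence $\partial y$ vanishes on $O_m$.
By \eqref{flag}, the rank is thus at most
$$\dim O_1+\dim T-\dim O_m \leq \dim T-m+1.$$
So $Z_i$ has codimension at least $\dim T+m-1 \geq 2m+1$ in $V^\star \times \calS$. On the other hand, it is a component of a set defined by $\dim U$ equations, so its codimension is at most $\dim U$.
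\end{proof}

\subsection{Proofs of Theorem \ref{explicit} and Corollary \ref{criterion}}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $k$ be the field of algebraic numbers of $\K$. For $\lambda \in k$, the element $\delta(\lambda)$ is annihilated by an element outside of $I$, and so it vanishes in each $A/I^{m+1}$.
Hence differential operators are $k$-linear, and the stated maps are range-compatible by Lemma \ref{construct}.

Let $F$ be a range-compatible differential operator of order at most $m$. Extend a basis $(L_1,\dots,L_c)$ of the $m$-osculating maps into a basis $(L_b)$ of $\calL(\calS,V)$.
Using coordinates in a basis of $\calS$ with entries in $k$, we can write $F(s)=\sum_b L_b(s^{D_b})$, where each $D_b$ has order at most $m$. Then
$$\delta(\lambda)^mF=\sum_b \bigl(\delta(\lambda)^mD_b\bigr)(1)\,L_b.$$
By Corollary \ref{symbolcor}, for $b>c$ the operator $D_b$ has order less than $m$ (it is zero if $m=0$). Subtract the first $c$ terms and use induction on $m$.
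With Theorem \ref{main0}(a), this proves the statement, except for the bound on $m$.

Let $L$ be $m$-osculating with $m>\mu(\calS)$. By Lemma \ref{arcs} and Proposition \ref{orderbound}, it is elementary.
To see that $s \mapsto L(s^D)$ is elementary too, it suffices to show that each $\Sigma_i$ is spanned by matrices over $k$.
Let $\partial$ be a derivation of $\K$, and $z=(\varphi,s)$ be a point of $Z_i$ that lies in no other component.
The locus of $\exp(\eps\partial)z$ lies in $Z$ and contains $z$, so it lies in $Z_i$. Hence $s^\partial \in \Sigma_i$.
Such matrices $s$ span $\Sigma_i$, which is therefore stable under $\partial$.
The entries of its reduced echelon basis are then annihilated by all derivations of $\K$, and so they belong to $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
Under the two assumptions, a range-compatible homomorphism is a differential operator by Theorem \ref{main0}(a), and its order is $0$ by Corollary \ref{symbolcor}.

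Conversely, assume that $\K$ has infinite transcendence degree and that all range-compatible homomorphisms on $\calS$ are linear.
In some bases, $\calS$ is spanned by matrices over a finitely generated subfield $k$, and $\K$ has a non-zero $k$-derivation $\partial$.
If $L \neq 0$ were $1$-osculating, then $s \mapsto L(s^\partial)$ would be non-linear, and range-compatible by Lemma \ref{construct}.
Hence $0$ is the only $1$-osculating map. Finally, an elementary homomorphism is linear by assumption. It osculates every irreducible closed subset of $Z$ to any order,
since that subset lies in some $\Phi_i \times \Sigma_i$. By Lemma \ref{arcs}, it is zero.
\end{proof}

\section{Range-compatible homomorphisms on primitive, regular and generic spaces}\label{regularsection}

\subsection{Proof of Theorem \ref{primitive}}

Here $\K$ is any infinite field.

\begin{lemma}\label{pencil}
Let $\rho$ be the greatest rank of the maps $s \in \calS \mapsto \psi \circ s$, for $\psi \in V^\star$. Assume that $\calS$ is spanned by the kernels of those of rank $\rho$.
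Then every range-compatible homomorphism on $\calS$ is a sum of range-compatible $(q,1)$-linear maps with $q \leq \rho$.
\end{lemma}

\begin{proof}
Let $\psi$ achieve the rank $\rho$, let $s_0 \in \calS$ satisfy $\psi \circ s_0=0$, and let $\varphi \in V^\star$. The pencil $s \mapsto (\psi+t\varphi) \circ s$ has rank $\rho$ both over $\K(t)$ and at $t=0$.
Cramer's rule, applied with a minor that is non-zero at $0$, gives $s_1,\dots,s_\rho$ in $\calS$ such that $(\psi+t\varphi) \circ \sum_j t^js_j=0$. Hence, in $E/N$,
$$\forall t \in \K^\times, \quad \sum_{j=0}^\rho \tau(t)^j\,\psi \otimes s_j+\sum_{j=0}^\rho \sigma(t)\tau(t)^j\,\varphi \otimes s_j=0.$$
By Lemma \ref{dedekind}, the class of $\varphi \otimes s_0$ is annihilated by $\prod_{j=0}^\rho J_{1,-j}\prod_{j=1}^\rho J_{0,j}$.
By Lemma \ref{characters}, it is annihilated by $\prod_{q \leq \rho}I_{q,1}$. These classes generate $E/N$, and Lemma \ref{comaximal} yields the result.
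\end{proof}

This proof only involves the bilinear map $(\varphi,s) \mapsto \varphi \circ s$ and the module $E/N$. We may therefore exchange the roles of $V^\star$ and $\calS$, and those of $\sigma$ and $\tau$.
Then $\rho$ becomes $r$, and the assumption becomes that $V^\star$ is spanned by the orthogonals of the ranges of the rank $r$ operators. This is Theorem \ref{primitive}.

\subsection{Proof of Theorem \ref{regular}}

If \eqref{frob} holds and $\varphi \circ s=0$, then $\sum_i \varphi_i\,\alpha(\ell_i(s))=\alpha\bigl(\sum_i \varphi_i^q\ell_i(s)\bigr)=0$. Thus the stated maps are range-compatible.

For the converse, we work on the projective space $X$ of lines of $V^\star$. Set $\calE:=U^\star \otimes \calO(1)$, except in the alternating case,
where $\calE$ is the kernel of the evaluation $U^\star \otimes \calO(1) \to \calO(2)$ at $\varphi^T$.
Regularity means that the morphism $e : \calS \otimes \calO \to \calE$ given by $s \mapsto \varphi \circ s$ is surjective on an open set $X_0$ whose complement has codimension at least $2$.

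\begin{lemma}\label{hartogs}
Let $\ell : V^\star \to \calS^\star$ be a homogeneous polynomial map of degree $d \geq 0$. Assume that $\ell(\varphi)[s]=0$ whenever $\varphi \circ s=0$ and $\varphi$ defines a $\K$-point of $X_0$.
Then $\ell(\varphi)[s]=\varphi(s(g(\varphi)))$ for some homogeneous polynomial map $g : V^\star \to U$ of degree $d-1$. In particular, $\ell=0$ if $d=0$.
\end{lemma}

\begin{proof}
The $\K$-points are dense in $X_0$. Hence $\ell : \calS \otimes \calO \to \calO(d)$ vanishes on the kernel bundle of $e$ over $X_0$, and it induces a morphism $\calE \to \calO(d)$ there.
As $X$ is normal, this morphism extends to $X$. It then extends to $U^\star \otimes \calO(1)$, because in the alternating case the obstruction lies in $H^1(X,\calO(d-2))$, which is zero as $n \geq 3$.
\end{proof}

The case $d=0$ shows that the assumption of Lemma \ref{pencil} holds. Hence it suffices to treat a $(q,1)$-linear range-compatible map $F$ with $q \leq \dim U$. Define
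$$\beta : (s_1,\dots,s_n) \in \calS^n \longmapsto \sum_{i=1}^n F(s_i)_i.$$
This map is $(q,1)$-linear, and $\beta(\varphi_1^qs,\dots,\varphi_n^qs)=\varphi(F(s))$. So it vanishes on the linear subspace $T$ spanned by the vectors $(\varphi_1^qs,\dots,\varphi_n^qs)$ with $(\varphi,s) \in Z$.
Choosing a basis of $\calS^n/T$, we write $\beta$ as a sum of maps $\alpha \circ \ell$, where $\alpha : \K \to \K$ is $(q,1)$-linear and $\ell=(\ell_1,\dots,\ell_n)$ is a linear form on $\calS^n$ that vanishes on $T$.
Then $F$ is the sum of the corresponding maps $s \mapsto (\alpha(\ell_i(s)))_i$. Since $\sum_i \varphi_i^q\ell_i(s)$ vanishes on $Z$, Lemma \ref{hartogs} gives \eqref{frob}.

\subsection{Proof of Theorem \ref{generic}}

Here $\K$ is algebraically closed of characteristic $0$.

\begin{prop}\label{normal}
Let $\calS$ be a space of $n$ by $n$ matrices, and $f$ be a homogeneous polynomial of degree $e \geq 2$ on $\calS$ whose differential vanishes only in codimension at least $3$.
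Assume that $C(s)s=sC(s)=f(s)I_n$ for a matrix $C$ of homogeneous polynomials of degree $e-1$. Then every range-compatible homomorphism on $\calS$ is local.
\end{prop}

\begin{proof}
The hypersurface $H$ defined by $f$ is reduced, irreducible and, by Serre's criterion, normal. In particular, no non-zero polynomial of degree less than $e$ vanishes on $H$.

The pairs $(\psi \circ C(s),s)$, with $\psi \in V^\star$ and $s \in H$, form an irreducible subset of $Z$. Its second projection spans $\calS$.
Its first projection spans $V^\star$: if $C(s)v=0$ on $H$, then $C(s)v=0$ on $\calS$, whence $v=0$. By Lemma \ref{canonical}, there is no non-zero elementary homomorphism.

Let $L$ be $1$-osculating. Using arcs in $H$, we find $C(s)L(s')=0$ whenever $s'$ is tangent to $H$ at a smooth point $s$. Hence
$$\forall s' \in \calS, \quad C(s)L(s')=df_s(s')\,v(s)$$
for a regular map $v$ from the smooth locus of $H$ to $V$, and $v$ is homogeneous of degree $0$. By normality $v$ extends to $H$, so it is constant.
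For degree reasons, the identity then holds for all $s \in \calS$. Multiplying it by $s$, we obtain $f(s)L(s')=df_s(s')\,sv$. As $f$ is irreducible of degree $e \geq 2$, this forces $L=0$.

By Corollary \ref{criterion}, a range-compatible homomorphism $F$ is linear. Then $C(s)F(s)$ has degree $e$ and vanishes on $H$, so it equals $f(s)\,x$ for a fixed vector $x$.
Multiplying by $s$ gives $F(s)=sx$.
\end{proof}

In $\Mats_n(\K)$, take the determinant and the adjugate. In $\Mata_n(\K)$ with $n$ even, take the Pfaffian and the Pfaffian adjugate.
The singular loci of these two hypersurfaces have respective codimensions $3$ and $6$ in the ambient space.
By Bertini's theorem, Proposition \ref{normal} applies to a generic subspace of dimension at least $3$.

Finally, let $\calS$ be a generic subspace of $\Mata_n(\K)$ with $n$ odd and $\dim \calS \geq 3$. The row $\pi(s)$ of signed maximal Pfaffians satisfies $\pi(s)s=0$, and it vanishes in codimension $3$ on $\calS$.
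In this situation, by Buchsbaum and Eisenbud \cite{BE}, the columns of $s$ generate all the polynomial relations between the entries of $\pi(s)$.
In particular there is no constant relation, and so the ranges of the rank $n-1$ matrices of $\calS$ have intersection $\{0\}$.
By Theorem \ref{primitive}, a range-compatible homomorphism $F$ is linear. Then $\pi(s)F(s)=0$ is a relation of degree $1$, whence $F(s)=sx$ for a fixed vector $x$.
This proves Theorem \ref{generic}.

\vskip 3mm
We close with the counter-example announced in the introduction.

\begin{ex}\label{nonlarge}
Over $\K=\C(t)$, let $\calS$ consist of the matrices
$$s=\begin{bmatrix} 2x & z & y \\ z & 2y & x \\ y & x & 2z \end{bmatrix}, \qquad \text{for which} \quad \det s=-2(x^3+y^3+z^3-5xyz).$$
The determinant defines a smooth cubic curve. By L\"uroth's theorem, every singular matrix of $\calS$ is a scalar multiple of a complex one.
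Let $\alpha$ be the $\C$-automorphism $t \mapsto t+1$ of $\K$, and $F(s)$ be the first column of $s^\alpha$. It follows that $F$ is range-compatible.
As $\delta(t)F=F$, it is not a differential operator. The singular matrices of $\calS$ are Zariski-dense in the cubic cone, so the argument of Proposition \ref{normal}
shows that $\calS$ has no non-zero elementary homomorphism. Thus the conclusion of Theorem \ref{main0} fails for $\calS$.
\end{ex}

\end{document}
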